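# Exact $\mathcal I/c$-Extremization and Smooth M-Theory Duals of F-Theory AdS$_3$ Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** M/F-duality relates AdS$_3$ solutions of F-theory, dual to 2d $(0,2)$ SCFTs, to elliptically fibered AdS$_2$ solutions of M-theory. Their extremization principles are known to agree to leading order in the volume of the elliptic fiber. We find the exact relation: the AdS$_2$ entropy function is the Cardy function of the F-theory trial central charge plus a single cubic term. For the universal twist on any smooth Weierstrass surface of Kodaira dimension one, we also prove that smooth 11d solutions exist at small fiber volume, and that they collapse to the F-theory solution as this volume tends to zero.

## 1 Introduction

D3-branes wrapped on curves in F-theory give 2d $(0,2)$ SCFTs, whose holographic duals are AdS$_3\times Y_7$ backgrounds with varying axio-dilaton [1]. T-duality along a circle in AdS$_3$, followed by the lift to eleven dimensions, gives AdS$_2\times Y_9$ backgrounds in which $Y_9$ is elliptically fibered over $Y_7$. These belong to the class of [2], and their Newton constant is computed by the $\mathcal I$-extremization of [3].

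Van Beest, Cizel, Schäfer-Nameki and Sparks [4] formulated the corresponding $c$-extremization in F-theory and showed that
$$
\frac1{4G_2}=\frac{\Delta\phi}{12}\,c+O(k)=2\pi\sqrt{\frac{cN_0}{6}}+O(k). \tag{1.1}
$$
Here $k$ is the fiber volume, $\Delta\phi\propto1/k$ is the length of the circle, and $N_0$ is the flux through the section. They also found an exact match, with a shifted $N_0$, for toric fibrations over a curve.

Two questions remain. The first is the general form of the corrections. The second is whether the M-theory solutions exist. The duality produces only a semi-flat metric, which is singular at the 7-branes, while $\mathcal I$-extremization presupposes a smooth solution of a sixth-order PDE.

We answer the first question for any elliptic fibration with a section and any R-symmetry vector $\xi$. The exact form of (1.1) is
$$
\frac1{4G_2}=\frac{\Delta\phi}{12}\,c+\frac{4\pi^4}{3\Delta\phi^3}\,h , \tag{1.2}
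$$
where $c$ is the F-theory trial central charge at the same $\xi$ and fluxes, and $h$ is an intersection number defined in (3.5). For smooth Weierstrass models this gives the closed formula
$$
\frac1{4G_2}=\frac{2\pi}{3}\sqrt{\frac c3}\;\frac{2\hat N_0+\mathcal Q}{\sqrt{\hat N_0+\mathcal Q}},\qquad
\mathcal Q=\sqrt{\hat N_0^2-\frac{ch}{48}},\qquad \hat N_0=N_0+\frac{N_7}{24}, \tag{1.3}
$$
where $N_7$ is the five-form flux through the cycle wrapped by the 7-branes. We also determine exactly when the two principles select the same R-symmetry. In the special case of 5d black holes from elliptic Calabi–Yau three-folds, the Cardy limit and the shifts of the momentum are known [5–7].

We answer the second question for the elliptic surface universal twist solutions of [1]. On every smooth Weierstrass surface of Kodaira dimension one, and for all sufficiently small $k$, we prove that the 11d equations have a smooth solution with positive warp factor. As $k\to0$ its Kähler and Ricci forms converge weakly to those of the F-theory solution. To our knowledge these are the first smooth M-theory duals of this family with non-constant axio-dilaton.

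The closest analytic work is that of Apostolov, Lahdili and Lee [8], who gave the PDE a moment map interpretation and proved convexity and openness results. Solutions of related equations were obtained by gluing in [9]. Our proof starts from the constant scalar curvature Kähler (cscK) metrics of Jian, Shi and Song [10]. It then requires a coercivity estimate for collapsing Kähler classes and a priori estimates for the PDE, both of which we derive.

Section 2 fixes conventions, and section 3 derives (1.2) and (1.3). Section 4 constructs the smooth solutions, using two appendices. Section 5 concludes. We work in two-derivative supergravity throughout.

## 2 Holographic $\mathcal I$- and $c$-Extremization

### 2.1 Backgrounds

The M-theory backgrounds are [2]
$$
ds^2_{11}=L_{11}^2e^{-2B/3}\left[ds^2(\mathrm{AdS}_2)+\eta^2+e^Bds^2(\mathcal M_8)\right],\qquad
G_4=L_{11}^3\,\mathrm{vol}_{\mathrm{AdS}_2}\wedge\left[-J_8+d(e^{-B}\eta)\right].
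$$
The one-form $\eta$ is dual to $\xi=\partial_z$. The transverse metric is Kähler, with $d\eta=\rho_8$ and $e^B=R_8/2>0$. Such a background is a supersymmetric solution if and only if it satisfies the master equation
$$
\Box_8R_8=\tfrac12R_8^2-(R_8)_{\mu\nu}(R_8)^{\mu\nu}. \tag{2.1}
$$

We take $Y_9$ smooth, with a $\xi$-equivariant, transversely holomorphic elliptic fibration $\pi:Y_9\to Y_7$ and a section $\sigma$. Let $\mathsf L=c_1(\mathcal L)$ be the class of the duality line bundle. We use the M-theory normalization of $\eta$ on both spaces, so the basic class $\rho=[d\eta]$ on $Y_9$ is the pullback of $[\rho_6]-2\pi\mathsf L$. Pullbacks and wedge products are mostly left implicit.

### 2.2 Actions and Flux Quantization

For a basic class $a$, write $\langle a\rangle_n=\int_{Y_n}\eta\wedge\rho\wedge a$. As in [3, 4], we assume $H^2(Y_n,\mathbb R)\cong H^2_B/\mathbb R\rho$. The constraint, the fluxes and the trial entropy $\mathscr S=1/4G_2$ in M-theory are
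$$
\langle\rho J_8^2\rangle_9=0,\qquad \nu_4N(\omega)=\tfrac12\langle\omega J_8^2\rangle_9,\qquad
\mathscr S=\frac{4\pi^2}{3\nu_4^{3/2}}\langle J_8^3\rangle_9 . \tag{2.2}
$$
Their F-theory counterparts are [4]
$$
\langle\rho J_6\rangle_7=0,\qquad \nu_3N(\omega)=\tfrac12\langle\omega J_6\rangle_7,\qquad
c=\frac{12\pi^2}{\nu_3^2}\langle J_6^2\rangle_7 . \tag{2.3}
$$
Here $N(\omega)$ is the flux through the cycle dual to $\omega$. The duality relates the length scales by
$$
\nu_3=\frac{\nu_4}{2k},\qquad \beta\equiv\frac{4\pi^2}{\Delta\phi}=\frac{4\pi^2k}{\sqrt{\nu_4}} . \tag{2.4}
$$

Two solutions of the linear conditions in (2.3) differ by a class $a$ with $\langle a\,\omega\rangle_7=0$ for all $\omega$, so they give the same $c$. At fixed fluxes $c$ is therefore a function of $\xi$ alone.

## 3 $\mathcal I/c$-Extremization at Finite Fiber Volume

### 3.1 Geometry

Basic cohomology satisfies Poincaré duality for the pairing $\int\eta\wedge a\wedge b$, including for irregular $\xi$ [11]. Let $\pi_*$ be the adjoint of $\pi^*$. Then $k=\pi_*J_8$. We define the F-theory Kähler class at finite $k$ as the fiber average
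$$
J_6=\frac1{2k}\,\pi_*(J_8^2),\qquad J_8=k\lambda+J_6 . \tag{3.1}
$$
The class $\lambda$ defined by the second equation obeys
$$
\pi_*\lambda=1,\qquad \pi_*\lambda^2=0 . \tag{3.2}
$$

To solve (3.2), let $\omega_0$ be the class of the section. It satisfies $\pi_*(\omega_0a)=\sigma^*a$ and $\sigma^*\omega_0=-\mathsf L$. Hence $D=\omega_0+\frac12\mathsf L$ has
$$
\pi_*D=1,\qquad \pi_*D^2=0,\qquad \pi_*D^3=\tfrac14\mathsf L^2 .
$$
Let $W$ be the space of basic $(1,1)$-classes annihilated by both $\pi_*$ and $\sigma^*$. It contains the classes associated with Cartan divisors and extra sections. We assume that its image in $H^2(Y_9,\mathbb R)$ does not vary with $\xi$, as is the case when it is spanned by invariant divisors.

Since $\pi_*(\lambda-D)=0$, the class $\lambda-D$ is an element $w\in W$ plus a pullback. Using $\pi_*(Dw)=0$, the general solution of (3.2) is
$$
\lambda=D+w-\tfrac12\pi_*(w^2). \tag{3.3}
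$$
Thus $J_8$ is parametrized by $(k,J_6,w)$. For any $\omega$ pulled back from $Y_7$, (3.2) gives
$$
\begin{aligned}
\langle\omega J_8^2\rangle_9&=2k\langle\omega J_6\rangle_7,\\
\langle\lambda J_8^2\rangle_9&=\langle J_6^2\rangle_7+k^2\langle\lambda^3\rangle_9,\\
\langle J_8^3\rangle_9&=3k\langle J_6^2\rangle_7+k^3\langle\lambda^3\rangle_9 .
\end{aligned}\tag{3.4}
$$
By the first line, the M-theory constraint and the flux conditions on pulled-back classes are exactly the F-theory conditions (2.3). Define
$$
h(\xi,w)=\frac1{\pi^2}\langle\lambda^3\rangle_9,\qquad\text{so that}\qquad h(\xi,0)=\frac1{4\pi^2}\int_{Y_7}\eta\wedge\rho\wedge\mathsf L^2 . \tag{3.5}
$$
The other two lines of (3.4) then read
$$
N(\lambda)=\frac{\pi^2c}{6\beta^2}+\frac{\beta^2h}{32\pi^2},\qquad
\mathscr S=\frac{\pi^2c}{3\beta}+\frac{\beta^3h}{48\pi^2}. \tag{3.6}
$$
The second equation is (1.2).

### 3.2 The Entropy Function

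Put $N_0=N(\omega_0)$ and $N_7=N(12\mathsf L)$, so that $N(D)=\hat N_0$. On $W$ define $q(w)=N(w)$ and $\kappa(w,w')=-N(\pi_*(ww'))$. These are all fixed flux data. Consider
$$
\boxed{\;\mathcal I(\xi,\beta,w)=\frac{\pi^2c(\xi)}{6\beta}+\beta\left[\hat N_0+q(w)+\tfrac12\kappa(w,w)\right]-\frac{\beta^3}{96\pi^2}\,h(\xi,w)\;} \tag{3.7}
$$
By (3.3), the square bracket is $N(\lambda)$. The first equation in (3.6) is therefore $\partial_\beta\mathcal I=0$, and the second then says that $\mathscr S=\mathcal I$.

It remains to impose the flux conditions on $W$. Let $\lambda'$ be the derivative of $\lambda$ along a direction in $W$. Differentiating (3.2) gives $\pi_*\lambda'=\pi_*(\lambda\lambda')=0$. Hence
$$
N(\lambda')=\frac{k^2}{2\nu_4}\langle\lambda'\lambda^2\rangle_9=\frac{\beta^2}{96\pi^2}\,h' ,
$$
which is $\partial_w\mathcal I=0$. The classes $\lambda$, $\lambda'$ and the pullbacks span all basic $(1,1)$-classes, so there are no further conditions.

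We conclude that *holographic $\mathcal I$-extremization is the unconstrained extremization of (3.7) over $(\xi,\beta,w)$*. As usual, the resulting class must lie in the Kähler cone.

### 3.3 Entropy and R-Symmetry

Suppose $q=0$, which includes the smooth Weierstrass models of [4]. Since $\pi_*(D^2w)=0$ for $w\in W$, the choice $w=0$ solves $\partial_w\mathcal I=0$. The first equation in (3.6) is quadratic in $\beta^2$. On the branch containing the F-theory limit,
$$
\beta^2=\frac{\pi^2c}{3(\hat N_0+\mathcal Q)},\qquad \mathscr S=\tfrac23\beta\,(2\hat N_0+\mathcal Q).
$$
This is (1.3). Its expansion is
$$
\mathscr S=2\pi\sqrt{\frac{c\hat N_0}{6}}\left(1-\frac{ch}{1152\,\hat N_0^2}+\dots\right).
$$
The whole $O(k)$ correction to the Cardy formula in (1.1) is thus the shift $N_0\to\hat N_0$, and the next term is $O(k^3)$.

Extremizing (3.7) over $\xi$ gives
$$
\partial_\xi c=\left(\frac{2\pi}{\Delta\phi}\right)^4\partial_\xi h . \tag{3.8}
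$$
So a critical point of $c$ is critical for $\mathscr S$ if and only if $\partial_\xi h=0$ there. Otherwise a nondegenerate critical point is displaced at order $k^4$. In general $h$ does depend on $\xi$. For example, if $Y_7$ is an $S^3$ bundle over a surface carrying the elliptic fibration, and $\xi=b_1\partial_{\varphi_1}+b_2\partial_{\varphi_2}$ rotates $S^3$, then $h=\mathsf L^2/b_1b_2$.

If the fibration and $W$ are pulled back from an elliptic surface, then $\lambda^3=0$ and $h$ vanishes identically. The two principles then coincide, and for invertible $\kappa$
$$
\mathscr S=2\pi\sqrt{\frac c6\Big(\hat N_0-\tfrac12\kappa^{-1}(q,q)\Big)} . \tag{3.9}
$$
This extends the exact match in [4] to non-toric geometries and to arbitrary singular fibers.

### 3.4 Universal Twist: Elliptic Three-fold

Take $\mathcal M_6=\Sigma\times\mathbb{CP}^2$, with $\Sigma$ of genus $g>1$ and $z\sim z+2\pi\ell$. Let $\mathsf L=d\,\mathsf H$, where $\mathsf H$ is the hyperplane class and $d<3$. Then $\rho=2\pi[(2-2g)[\mathrm{pt}]+(3-d)\mathsf H]$.

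For $J_6=x[\mathrm{pt}]+y\mathsf H$, the constraint gives $x=4(g-1)y/(3-d)$. With $N=N([\mathrm{pt}])$ and $n=d(g-1)N/(3-d)$ we find
$$
c=\frac{72(g-1)N^2}{\ell(3-d)^2},\qquad h=-2\ell(g-1)d^2,\qquad \hat N_0=N_0+n,\qquad \mathcal Q=\sqrt{(N_0+n)^2+3n^2}.
$$
Equation (1.3) now gives the entropy.

This differs at subleading order from section 6.2 of [4]. The relation $\sigma^*\omega_0=-\mathsf L$ gives $-2\pi^2\ell(3-d)d\,k^2$ for the quadratic term of $\nu_4N$, and that term appears there with a plus sign.

## 4 Universal Twist Solutions: Elliptic Surface

Let $\pi:X\to\Sigma$ be a smooth Weierstrass surface over a curve of genus $g$, with
$$
\delta\equiv2g-2+\deg\mathcal L>0 .
$$
Then $K_X$ is the pullback of an ample bundle of degree $\delta$.

Let $Y_5$ be a simply connected quasi-regular Sasaki–Einstein manifold, with transverse metric normalized by $\rho_4=J_4$. Let its Reeb coordinate have period $2\pi\ell$, and assume that $\ell$ divides $\delta$. For $S^5$, $\ell=3$. We fiber $Y_5$ over $X$ using the Reeb action and the circle bundle of Chern class $c_1(X)/\ell$. This gives a smooth compact $Y_9$.

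Throughout this section $dd^c=i\partial\bar\partial$.

### 4.1 F-Theory

Choose a Kähler form $\theta$ on $\Sigma$ of area $2\pi\delta$. Let $\Omega$ be the volume form on $X$ with Ricci form $-\theta$ and total volume $8\pi\delta$.

Let $\iota$ be the fiberwise inversion. The quotient $\mathbb F=X/\iota$ is a $\mathbb{CP}^1$ bundle over $\Sigma$, and $X\to\mathbb F$ is a double cover branched along a smooth curve. The pushforward of $\Omega$ to $\mathbb F$ blows up like the inverse distance to this curve, so its density lies in $L^{3/2}$. The same is then true of $m=\frac12\pi_*\Omega$ on $\Sigma$.

The F-theory solution of [1] has $J_6=J_\Sigma+J_4$, where
$$
J_\Sigma=2\theta+2dd^cF_*=e^{F_*}m . \tag{4.1}
$$
Indeed, $m$ is locally $\mathrm{Im}\,\tau$ times a volume form with Ricci form $-\theta$. So (4.1) says $\rho_\Sigma+dd^c\log\mathrm{Im}\,\tau=-\frac12J_\Sigma$, which is the equation of [1] in our normalization. It has a unique continuous solution [12], and $F_*\in W^{2,3/2}$ by elliptic regularity. This is the twisted Kähler–Einstein metric of Song and Tian.

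### 4.2 M-Theory

Take $J_8=J+J_4$, with $J$ a Kähler form on $X$. From now on $\rho$ denotes the Ricci form of $J$, and
$$
S=\mathrm{tr}_J\rho,\qquad \Delta=\mathrm{tr}_J\,dd^c,\qquad \det\rho=\rho^2/J^2 .
$$
Then $e^B=S+2$, and the master equation (2.1) becomes
$$
\Delta S=\det\rho+2S+1 . \tag{4.2}
$$
We work in the class
$$
[J]=kD+4\pi\delta\,[\mathbb E], \tag{4.3}
$$
where $[\mathbb E]$ is the fiber class. Since $D^2=0$, we have $\int J^2=8\pi\delta k$. The mean of $S$ is $-\frac12$, so the integral of (4.2) holds.

We will prove the following statement.

> *There is $k_*>0$ such that for $0<k<k_*$ the class (4.3) contains a smooth Kähler metric solving (4.2), with $e^B\ge2\sqrt3-2$. As $k\to0$, these metrics satisfy $J\to\pi^*J_\Sigma$ and $\rho\to-\frac12\pi^*J_\Sigma$ as currents, and $J^2/k\to e^{F_*}\Omega$ in $L^p$ for every finite $p$.*

We use the following published results, besides standard elliptic theory.

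1. If $K_X$ is semi-ample and $[\omega]$ is Kähler, then $c_1(K_X)+\epsilon[\omega]$ contains a unique cscK metric for small $\epsilon>0$ [10]. A cscK metric minimizes the Mabuchi energy in its class [13].
2. On a compact Kähler surface, each smooth positive volume form of the right mass is $(\omega+dd^cu)^2$ for a smooth $u$ [14]. The oscillation of $u$ is bounded in terms of $\omega$ and any $L^p$ norm of the density, $p>1$ [15].
3. For a fixed Kähler form $\omega$ there are $\alpha,C>0$ with $\int e^{-\alpha u}\Omega\le C$ for all $\omega$-plurisubharmonic $u$ with $\sup u=0$ [16].

### 4.3 Energy Estimate

In this subsection $k$ is small, and the constants $C$ are independent of $k$ and of the metric.

Choose a Kähler form on $\mathbb F$, induced by a Hermitian metric on the underlying rank two bundle, whose fibers are round spheres of area $\frac12$. Let $\omega_1\geq0$ be its pullback to $X$. For a suitable constant $A$, the class (4.3) contains
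$$
J_0=k\omega_1+(2-Ak)\theta,\qquad J_0\ge k\omega_1+\theta,\qquad 2\theta\le(1+Ck)J_0 .
$$
We consider only $\iota$-invariant metrics, and write
$$
J=J_0+dd^c\varphi,\qquad \sup\varphi=0,\qquad J^2=ke^F\Omega,\qquad \rho=-\theta-dd^cF .
$$
For a closed form $\omega\ge0$, let $I_\omega(u,v)=-\int u\,dd^cv\wedge\omega$ and $I_\omega(u)=I_\omega(u,u)\ge0$. Abbreviate
$$
I_0=I_{J_0}(\varphi),\qquad I_1=I_J(\varphi),\qquad H=\int FJ^2\ge0 .
$$
Jensen's inequality gives
$$
\int e^u\Omega\le C\quad\Longrightarrow\quad\int uJ^2\le H+Ck . \tag{4.4}
$$
Together with result 3, this shows that $\int(-\chi)J^2\le C(H+k)$ for every $J_0$-plurisubharmonic $\chi$ with $\sup\chi=0$.

The Mabuchi energy and the first Chen–Tian energy [17] are, up to normalization and additive constants,
$$
\mathcal M=H+\tfrac13I_0+\tfrac16I_1-I_\theta(\varphi)-\tfrac12\int\varphi\,(J_0-2\theta)^2,\qquad
E=I_J(F)-2\int F\,\theta\wedge J .
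$$
The last term of $\mathcal M$ is $O(k^2)$. Using $\dot F=\Delta\dot\varphi$ and $\theta^2=0$, one finds
$$
\dot{\mathcal M}=-\int\dot\varphi\,(S+\tfrac12)J^2,\qquad \dot E=\int\dot\varphi\,(\Delta S-\det\rho)J^2 .
$$
The critical points of $\mathcal M+tE$ therefore solve
$$
t\,(\Delta S-\det\rho)=S+\tfrac12 . \tag{4.5}
$$
This is the cscK equation at $t=0$ and the master equation at $t=\frac12$. To bound $\mathcal M+tE$ from below we must control its two potentially negative terms.

**The term $I_\theta(\varphi)$.** We claim that
$$
I_\theta(\varphi)\le C\sqrt k\,(H+I_1+k). \tag{4.6}
$$
Let $\hat\varphi=\pi_*(\varphi\,\omega_1)$ be the fiber average. It is continuous, and
$$
dd^c\hat\varphi\ge-\pi_*(J_0\wedge\omega_1)\ge-(2+Ck)\theta .
$$
The function $\varphi$ descends to $\mathbb F$. On each sphere its Laplacian is bounded below by $-Ck$. Green's formula on the round sphere gives $\varphi\le\hat\varphi+Ck$. With Jensen's inequality it also gives a uniform bound on the fiber integral of $e^{3\alpha(\hat\varphi-\varphi)/k}$, for some fixed $\alpha>0$.

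By Richberg regularization of $\hat\varphi+Ck$, there is a smooth function $b$ on $\Sigma$ such that
$$
\psi\equiv b-\varphi\ge0,\qquad J_0+dd^cb\ge-Ck\theta,\qquad \int e^{\alpha\psi/k}\Omega\le C .
$$
The last bound uses Hölder's inequality and the $L^{3/2}$ density of $\Omega$ on $\mathbb F$.

Set $U=\int\psi J^2$ and $Z=\int\psi\,\theta\wedge J$. By (4.4), $U\le Ck(H+k)$. Integrating by parts three times gives
$$
\begin{aligned}
I_\theta(\varphi)&=I_\theta(\psi)=\int\psi\,\theta\wedge(J-J_0)\le Z,\\
I_J(\psi)&=U-\int\psi\,(J_0+dd^cb)\wedge J\le U+CkZ,\\
Z&\le\int\psi\,J_0\wedge J=U+I_J(\psi,\varphi)\le U+k^{-1/2}I_J(\psi)+k^{1/2}I_1 .
\end{aligned}
$$
Substituting the second line into the third, and absorbing $C\sqrt kZ$ on the left, proves (4.6).

**The term $\int F\theta\wedge J$.** Let $F_+=\max(F,0)$. Since $xe^{-x}$ is bounded for $x\geq0$, we have $\int F_+J^2\le H+Ck$. Also $\int F_+J_0\wedge J=\int F_+J^2+I_J(F_+,\varphi)$. Therefore
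$$
2\int F\,\theta\wedge J\le(1+Ck)\left(H+Ck+\sqrt{I_J(F)\,I_1}\right). \tag{4.7}
$$
Completing the square gives $E\ge-(1+Ck)(H+\frac14I_1)-Ck$.

We combine this with (4.6) and use $\frac16-\frac18=\frac1{24}$. For small $k$ and all $0\le t\le\frac12$,
$$
\mathcal M+tE\ge\tfrac1{30}(H+I_0+I_1)-Ck . \tag{4.8}
$$

### 4.4 Existence

We follow solutions of (4.5) from $t=0$ to $t=\frac12$, within $\iota$-invariant functions.

**Starting the path.** By result 1, the class (4.3) contains a cscK metric for small $k$. It is $\iota$-invariant by uniqueness. Since $X$ is not uniruled, it has no nonzero holomorphic gradient vector field. The linearization of $S$ at the cscK metric is therefore invertible modulo constants.

For $t>0$, rewrite (4.5) as
$$
S+\tfrac12+t(1-t\Delta)^{-1}\det\rho=0 .
$$
The left side has zero mean. The maximum principle gives $\|(1-t\Delta)^{-1}\|_{C^0\to C^0}\le1$. Schauder estimates and interpolation then bound $t(1-t\Delta)^{-1}$ by $Ct^{1-\gamma/2}$ on $C^\gamma$, and by $Ct^{-\gamma/2}$ from $C^\gamma$ to $C^{2,\gamma}$, for $0<\gamma<1$. These constants may depend on $k$.

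So the last term, as a map $C^{4,\gamma}\to C^\gamma$, is $O(t^{1-\gamma})$ together with its derivative in $\varphi$. The implicit function theorem gives a continuous branch $\varphi_t$ for small $t$. It is smooth by elliptic regularity.

**Positivity.** At a minimum of $S$, equation (4.5) gives
$$
S+\tfrac12\ge-t\det\rho\ge-\tfrac t4S^2 .
$$
For $t\le\frac12$ this excludes $\min S=-1$. By continuity, $\min S$ stays in $(-1,-\frac12]$ along the branch. Hence everywhere on $X$
$$
S>-1,\qquad S+\tfrac12\ge-\tfrac t4 . \tag{4.9}
$$
At $t=\frac12$ the same inequality gives $S\ge2\sqrt3-4$, which is the stated bound on $e^B$.

**Openness.** Appendix A shows that the Hessian of $\mathcal M+tE$ at a solution is
$$
\mathrm{Hess}(\phi,\phi)=\int\left[(1+tS)\,|\bar\partial V|^2+t\,|\bar\partial\Delta\phi+V\lrcorner\rho|^2\right]J^2 , \tag{4.10}
$$
where $V$ is the $(1,0)$ gradient of $\phi$, and $(V\lrcorner\rho)_{\bar j}=\rho_{i\bar j}V^i$. By (4.9) this is positive for non-constant $\phi$. The linearization of (4.5) is self-adjoint and elliptic, so it is invertible modulo constants. The branch therefore continues smoothly past any solution with $t>0$.

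**Energy bounds.** We use a monotonicity argument in the manner of Bando and Mabuchi [18]. Differentiating the critical point equation in $t$ gives
$$
\frac d{dt}E(\varphi_t)=-\mathrm{Hess}(\dot\varphi_t,\dot\varphi_t)\le0 .
$$
At $t=0$ we have $S=-\frac12$, so
$$
I_J(F)=\int F(\rho+\theta)\wedge J=-\tfrac14H+\int F\theta\wedge J,\qquad E(\varphi_0)=-I_J(F)-\tfrac12H\le0 .
$$
Thus $E(\varphi_t)\le0$ along the branch. Since $\frac d{dt}(\mathcal M+tE)(\varphi_t)=E(\varphi_t)$, it follows that
$$
(\mathcal M+tE)(\varphi_t)\le\mathcal M(\varphi_0)\le\mathcal M(\varphi_Y)\le\tfrac13\int\varphi_Y\,(J_0^2-k\Omega)+Ck^2 . \tag{4.11}
$$
Here $\varphi_Y$ is Yau's solution of $J^2=k\Omega$, and the integral equals $I_0+I_1$ evaluated on $\varphi_Y$. The right side is at most $Ck$. Equation (4.8), and then (4.7) with $E\le0$, give
$$
H+I_0+I_1+I_J(F)\le Ck . \tag{4.12}
$$

**Closedness.** Appendix B shows that (4.9) and (4.12) bound $J$, its inverse and all its derivatives, at fixed $k$ and for $t$ bounded away from zero. A limit of solutions is therefore a smooth solution, and it again satisfies (4.9). The branch reaches $t=\frac12$, which proves existence.

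### 4.5 The F-Theory Limit

Now set $t=\frac12$. By (4.12) and (B.2), $\varphi$ and $F$ are bounded in $W^{1,2}(\mathbb F)$ uniformly in $k$. Take any sequence $k\to0$, and pass to a subsequence along which they converge weakly, to $\varphi_\infty$ and $F_\infty$. By (B.3), $F_\infty$ is a function on $\Sigma$, and $F$ and $e^F$ converge in every $L^p$. In particular $\int e^{F_\infty}m=\int e^{F_*}m$.

To identify the limit we change the reference data. Let $\chi$ be a smooth function on $\Sigma$ with $\theta'=\theta+dd^c\chi>0$ and $\int e^\chi m=\int m$. Replace $(\theta,\Omega)$ by $(\theta',e^\chi\Omega)$, and mark the new quantities by primes. The solutions are unchanged, and (4.11) holds for the primed functionals. We have $F'=F-\chi$ and $\varphi'=\varphi-(2-Ak)\chi+\mathrm{const}$.

By (4.6), (4.12) and (B.2), $I_{\theta'}(\varphi)=O(k^{3/2})$ and $I_{\theta'}(F)=O(k)$. Writing $\hat F$ for the fiber average of $F$, it follows that
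$$
\mathcal M'\ge H'+\tfrac k3I_{\omega_1}(\varphi')-o(k),
$$
$$
-\tfrac12E'\le\int F'\theta'\wedge J=k\int_\Sigma(\hat F-\chi)\theta'-I_{\theta'}(F,\varphi)=k\int_\Sigma(\hat F-\chi)\theta'+o(k).
$$

Next consider the right side of (4.11). Along a further subsequence, $\varphi_Y'$ converges in $L^1$ to a $2\theta'$-plurisubharmonic function with supremum zero. This limit is constant on fibers. By Green's formula on $\Sigma$, its $L^3$ norm is bounded in terms of $\|\theta'\|_{L^{3/2}}$. Moreover $J_0'^2/k\to4\theta'\wedge\omega_1$.

Dividing (4.11) by $k$ and taking the limit, we obtain
$$
2\int_\Sigma(F_\infty-\chi)e^{F_\infty}m+\tfrac13I_{\omega_1}(\varphi_\infty-2\chi)\le C\,\|4\theta'-2e^\chi m\|_{L^{3/2}}+\int_\Sigma(F_\infty-\chi)\theta' ,
$$
where $C$ depends on $\chi$ only through $\|\theta'\|_{L^{3/2}}$.

Now let $\chi\to F_*$ in $W^{2,3/2}$, by approximating $J_\Sigma$ with smooth positive forms. By (4.1), the first term on the right tends to zero. The second tends to $\frac12\int(F_\infty-F_*)e^{F_*}m$, which is non-positive by Jensen's inequality. Both terms on the left have non-negative limits, the first again by Jensen's inequality. So both limits vanish, and
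$$
F_\infty=F_*,\qquad \varphi_\infty=2F_*+\mathrm{const}.
$$
The limit does not depend on the subsequence. Since $J=J_0+dd^c\varphi$, $\rho=-\theta-dd^cF$ and $J^2/k=e^F\Omega$, the convergence statement follows.

### 4.6 Flux Quantization

Let $N=N([\mathbb E])$, and note that $v\equiv\int_{Y_5}\eta\wedge J_4^2=216\,\mathrm{Vol}(Y_5)$. Equation (2.2) gives $\nu_4N=kv$ and $\nu_4\hat N_0=3\pi\delta v$. Hence
$$
k=\frac{3\pi\delta N}{\hat N_0},\qquad \hat N_0=N_0+\tfrac12N\deg\mathcal L .
$$
For integer $N$ and $N_0$, the class $[J_8]/2\pi$ is rational. All fluxes are then integers after multiplying $(N,N_0)$ by a common integer, which leaves $k$ unchanged.

Every sufficiently large rational value of $N_0/N$ is therefore realized by a smooth, flux-quantized 11d solution. Here $h=0$, so its entropy is exactly
$$
\frac1{4G_2}=2\pi\sqrt{\frac{c\hat N_0}6},\qquad c=\frac{4\pi^3\delta N^2}{3\,\mathrm{Vol}(Y_5)} .
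$$
This is the value predicted in [4] on the assumption that such a solution exists.

## 5 Conclusions and Outlook

At finite fiber volume, $\mathcal I$-extremization is governed by the function (3.7). It involves only the F-theory trial central charge, the fluxes and the intersection number $h$. The last of these accounts for every departure from the shifted Cardy formula, and for every difference between the two R-symmetries.

For the elliptic surface universal twist, the M-theory side now consists of smooth solutions whose collapse reproduces the F-theory background. Their warp factor has mean $\frac32$, the F-theory value, and never falls below $2\sqrt3-2\approx1.46$.

We have not proved existence for the three-fold family of section 3.4, where (1.3) remains conditional on a smooth solution. Our convergence is weak, and does not describe the metric near the 7-branes. A field theory derivation of the term $h\beta^3$ is also open.

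## Appendix A: The Second Variation

The convexity of such functionals at positive scalar curvature was established in [8]. We give a direct derivation of the formula needed here.

At a critical point, the Hessian may be computed along a path with $\dot\varphi=\phi$ and $\ddot\varphi=|\partial\phi|^2$. Mabuchi's formula gives $\ddot{\mathcal M}=\int|\bar\partial V|^2J^2$. Differentiating $\dot E=2\int\dot F\rho\wedge J-\int\dot\varphi\rho^2$, with $\dot\rho=-dd^c\dot F$, gives
$$
\ddot E=\int\left(S\ddot F+|\partial\dot F|^2-|V|^2\det\rho\right)J^2+4\int\dot F\,\rho\wedge dd^c\phi .
$$
Bochner's formula gives
$$
\ddot F=|\bar\partial V|^2+2\,\mathrm{Re}\langle\partial\dot F,\partial\phi\rangle+\rho(V,\bar V).
$$
On a surface, $2\alpha\wedge\rho=(S\,\mathrm{tr}\,\alpha-\langle\alpha,\rho\rangle)J^2$ for any $(1,1)$-form $\alpha$. After integration by parts, the last term of $\ddot E$ therefore equals
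$$
2\,\mathrm{Re}\int\left(\langle\bar\partial\dot F,V\lrcorner\rho\rangle-S\langle\partial\dot F,\partial\phi\rangle\right)J^2 .
$$
Finally, the Cayley–Hamilton identity gives $S\rho(V,\bar V)-|V|^2\det\rho=|V\lrcorner\rho|^2$. Adding the terms,
$$
\ddot E=\int\left(S|\bar\partial V|^2+|\bar\partial\dot F+V\lrcorner\rho|^2\right)J^2 ,
$$
which proves (4.10).

## Appendix B: A Priori Estimates

Let $J$ solve (4.5) with $0<t_0\le t\le\frac12$. Assume (4.9), (4.12) and $E\le0$.

### B.1 Integral Estimates

Here constants may depend on $t_0$, but not on $k$.

Let $\nu\ge0$ be any smooth two-form on $\Sigma$ with the same area as $\theta$. Write $\nu=\theta+dd^c\chi$ with $\sup\chi=0$, and set $T=J_0+dd^c\chi\ge k\omega_1+\nu$. Since $\rho^2=dd^cF\wedge(2\theta+dd^cF)$ and $\theta\wedge T=\theta\wedge J_0$,
$$
\int(\varphi-\chi)\rho^2=I_T(F)-E-2\int F\theta\wedge J_0 .
$$
Multiplying (4.5) by $(\varphi-\chi)J^2/t$ and integrating therefore gives
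$$
I_T(F)=E+2\int F\theta\wedge J_0+2\int(S+1)(J-T)\wedge J+\frac1t\int(\chi-\varphi)(S+\tfrac12)J^2 . \tag{B.1}
$$
Each term on the right is at most $Ck$:

- The first is non-positive.
- For the second, use $F\le e^F$ and $0\le\theta\wedge J_0\le Ck\Omega$.
- The third is at most $2\int(S+1)J^2$, because $S+1>0$ and $T\ge0$.
- By (4.9), the $\chi$ part of the fourth is at most $\frac14\int(-\chi)J^2\le C(H+k)$.
- The $\varphi$ part of the fourth is $t^{-1}\left[2\int\varphi\,\theta\wedge J-2I_J(F,\varphi)-\frac12\int\varphi J^2\right]$, which is at most $Ck$ by (4.4) and (4.12).

Letting $\nu$ concentrate at a point, we find
$$
I_{\omega_1}(F)\le C,\qquad \int_{\pi^{-1}(y)}i\partial F\wedge\bar\partial F\le Ck\quad\text{on every smooth fiber}. \tag{B.2}
$$

Regard $F$ as a function on $\mathbb F$. The first bound controls the Dirichlet energy of $\hat F$ on $\Sigma$. The second controls that of $F-\hat F$ on each sphere. The Moser–Trudinger inequality in two real dimensions, applied to each, bounds all exponential moments of $F$ minus its mean. Hölder's inequality transfers these bounds to the measure $\Omega$, and $\int e^F\Omega=8\pi\delta$ then bounds the mean. Together with the Poincaré inequality on the spheres, this gives
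$$
\int e^{p|F|}\Omega\le C_p\quad\text{for all }p<\infty,\qquad \|F-\hat F\|_{L^2(\mathbb F)}\le C\sqrt k . \tag{B.3}
$$

### B.2 Pointwise Estimates

Now fix $k$ and let constants depend on it. The weighted gradient and the auxiliary Monge–Ampère equation below adapt ideas of Chen and Cheng for cscK metrics [19].

Write $J=\tilde\omega+dd^cu$, with $\tilde\omega$ a fixed Kähler form and $u-\varphi$ a fixed smooth function. By (B.3) and result 2, $u$ is bounded. Also
$$
\Delta(F+u)\le3-\mathrm{tr}_J\tilde\omega\le3-C^{-1}e^{-F/2}.
$$
Evaluating this at a minimum of $F+u$ gives $F\ge-C$.

For a large constant $a$, define
$$
\omega=a\tilde\omega-\tfrac12\theta,\qquad \Theta=\tfrac12\rho+aJ,\qquad \Lambda=\mathrm{tr}_J\Theta=\tfrac12S+2a\ge1,\qquad f=\tfrac12F-au .
$$
Then $\omega$ is Kähler and $dd^cf=\omega-\Theta$. We claim that the function
$$
G=\Delta e^f+2\Lambda e^f=e^f\left(|\partial f|^2+\mathrm{tr}_J\omega+\Lambda\right)
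$$
satisfies
$$
\Delta G\ge-2aG . \tag{B.4}
$$

Fix a point $x$. In normal coordinates at $x$, $\omega$ has a potential $|z|^2+r+O(|z|^5)$, where $r$ has bidegree $(2,2)$ and coefficients $O(1/a)$. For large $a$, the exponential of this potential is a sum of squared moduli of holomorphic polynomials, up to $O(|z|^5)$. Hence
$$
e^f=\sum_j|\zeta_j|^2+O(|z|^5),
$$
where the $\zeta_j$ are local holomorphic sections of a Hermitian line bundle with curvature $\Theta$. Since $\Delta G(x)$ involves at most four derivatives of $e^f$, it suffices to prove (B.4) with $e^f$ replaced by $|\zeta|^2$.

In that case $G=|\nabla\zeta|^2+\Lambda|\zeta|^2$. Using $\nabla_{\bar j}\nabla_i\zeta=-\Theta_{i\bar j}\zeta$, one finds
$$
\begin{aligned}
\Delta|\nabla\zeta|^2&=|\nabla\nabla\zeta|^2+|\Theta|^2|\zeta|^2-2\,\mathrm{Re}\langle\zeta\,\partial\Lambda,\nabla\zeta\rangle+(\rho-2\Theta)(\nabla\zeta,\nabla\zeta)-\Lambda|\nabla\zeta|^2,\\
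\Delta(\Lambda|\zeta|^2)&=(\Delta\Lambda-\Lambda^2)|\zeta|^2+2\,\mathrm{Re}\langle\zeta\,\partial\Lambda,\nabla\zeta\rangle+\Lambda|\nabla\zeta|^2 .
\end{aligned}
$$
The gradient of $\Lambda$ cancels in the sum, and $\rho-2\Theta=-2aJ$. By (4.5) and (4.9), the coefficient of $|\zeta|^2$ is
$$
\Delta\Lambda-2\det\Theta=\frac1{2t}(S+\tfrac12)-aS-2a^2\ge-2a\Lambda .
$$
This proves (B.4).

By (4.12), $\int Ge^{-f}J^2\le C$, and by (B.3), $\int e^fJ^2\le C$. Cauchy–Schwarz gives $\int G^{1/2}J^2\le C$. We also have $G\ge e^f\ge C^{-1}$. Using result 2, solve
$$
(\tilde\omega+dd^c\tilde u)^2=c_1G^{1/4}J^2 ,
$$
where the normalizing constant $c_1$ is bounded above and below. The density is bounded in $L^{3/2}$, because
$$
\int G^{3/8}e^{F/2}J^2\le\Big(\int G^{1/2}J^2\Big)^{3/4}\Big(\int e^{2F}J^2\Big)^{1/4}.
$$
So the oscillation of $\tilde u-u$ is at most some constant $K$.

Let $M=\sup G$. At a maximum of $G+\frac M{2K}(\tilde u-u)$ we have $G\ge M/2$. At that point, (B.4) and the arithmetic–geometric mean inequality give
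$$
0\ge-2aM+\frac M{2K}\left(2\sqrt{c_1}\,G^{1/8}-2\right).
$$
Hence $M\le C$.

It follows that $F$, $S$ and $\mathrm{tr}_J\omega$ are bounded, so $J$ is uniformly equivalent to $\tilde\omega$. Then $\Delta F=-S-\mathrm{tr}_J\theta$ is bounded, and $F$ is uniformly Hölder by the De Giorgi–Nash estimate. A solution of the complex Monge–Ampère equation with bounded Laplacian and positive Hölder density is bounded in $C^{2,\gamma}$ for some $\gamma>0$ [20]. This applies to $u$.

Linear theory now bounds $F$ in $W^{2,p}$ for all $p<\infty$, and hence $\det\rho$ in every $L^p$. Equation (4.5) then bounds $S$ in $W^{2,p}$. Iterating Schauder estimates for $u$, $F$ and $S$ bounds all derivatives.
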